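\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\FIN}{\mathrm{FIN}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[The finite $\mathrm{FIN}_k$ theorem]{A short proof of the finite form of Gowers' $\mathrm{FIN}_k$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the finite version of Gowers' $\FIN_k$ Theorem, in every dimension, directly from Ramsey's Theorem and the pigeonhole principle. The proof is constructive and does not use the theorems of van der Waerden, Folkman or Milliken--Taylor. It gives an upper bound at the fifth level of the Ackermann hierarchy in all the parameters together.
\end{abstract}
\maketitle

\section{Introduction}

Gowers \cite{Gowers} proved in 1992 that a real-valued Lipschitz function on the unit sphere of $c_0$ is almost constant on the unit sphere of some infinite dimensional subspace. For the positive part of the sphere, the combinatorial content of this result is a partition theorem known as the $\FIN_k$ Theorem. Its case $k=1$ is Hindman's Theorem.

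We are concerned with the finite version. Identify $n$ with $\{0,\dots,n-1\}$, and for $k\geq1$ let $\FIN_k(n)$ be the set of functions $x:n\to\{0,\dots,k\}$ that take the value $k$. The \emph{tetris} operation is given by $(Tx)(p)=\max\{0,x(p)-1\}$. A sequence $(h_i)_{i<m}$ in $\FIN_k(n)$ is a \emph{block sequence} if the support of each term lies entirely to the left of the support of the next. It generates the combinatorial space
\[
\langle h_i\rangle_{i<m}=\Big\{\sum_{i<m}T^{l_i}h_i:\ 0\leq l_i\leq k,\ \min_{i<m}l_i=0\Big\}.
\]
Since $T^kh_i=0$, terms may be left out of these sums.

\begin{thm}\label{main1}
For all positive integers $k,m,r$ there is $n$ such that every $r$-coloring of $\FIN_k(n)$ is constant on $\langle h_i\rangle_{i<m}$ for some block sequence $(h_i)_{i<m}$ in $\FIN_k(n)$.
\end{thm}

Gowers' ultrafilter proof of the infinite theorem gives Theorem \ref{main1} by compactness, with no estimate for $n$. Constructive proofs were found independently by Ojeda-Aristizabal \cite{Ojeda} and Tyros \cite{Tyros}. Ojeda-Aristizabal obtains Folkman's finite unions theorem from the theorems of Ramsey and van der Waerden. She then alternates between raising the dimension, by diagonalization, and raising $k$. For two colors her bound is $f_{2k+2}(f_4(6m-2))$, where $f_i$ is the $i$-th function of the Ackermann hierarchy. Tyros starts from the finite Milliken--Taylor Theorem \cite{Milliken,Taylor1}, which is itself obtained from the finite unions theorem by diagonalization. With it he makes the color of a function depend only on its \emph{type}, the list of its nonzero values with consecutive repetitions removed. He then reduces $k$ to $k-1$ by means of pyramid-shaped blocks. His bound lies in the class $\mathcal E^7$ of the Grzegorczyk hierarchy. The method was extended to several tetris operations in \cite{BK}.

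The proof given here quotes only Ramsey's Theorem. Read a function as a string, and call a nonzero entry a \emph{record} if it is larger than all earlier entries. We show that on a suitable subspace the color depends only on the values of the records. This suffices, because in the space generated by the staircases $(1,2,\dots,k)$ the records always read $1,2,\dots,k$. The same argument proves the multidimensional theorem, and the bound it gives in every dimension is
\[
n\leq f_5(km+2k+r+5),
\]
a function in $\mathcal E^6$.

The closest earlier work is \cite{Tyros}. For the alphabet $\{0,\dots,k\}$, our Lemma \ref{repeats} is a weak form of Tyros' reduction to types, and our staircases are halves of his pyramids. Staircases also appear in L\'opez-Abad's work on canonical equivalence relations \cite{LopezAbad}. The pigeonhole argument in Lemma \ref{cube} is that of Hilbert's cube lemma \cite{Hilbert}, and iterating a cube lemma is a known route to the finite unions theorem \cite{Taylor2,NR}. Our simplification comes from two observations. First, Hilbert's argument still works when the cube is followed by an arbitrary string. This gives Lemma \ref{repeats} in two short inductions, in place of the finite unions theorem, the diagonalization and the Milliken--Taylor Theorem. Second, working with records lets us keep $k$ fixed and needs no induction on the dimension.

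Section \ref{the_proof} contains the proof of Theorem \ref{main1} and of its multidimensional form. The bounds are computed in Section \ref{bounds}.

\section{The finite $\FIN_k$ Theorem}\label{the_proof}

We write functions with domain $n$ as strings $x=x_0\dots x_{n-1}$, and we extend any coloring of $\FIN_k(n)$ arbitrarily to $\{0,\dots,k\}^n$. A block sequence $(h_i)_{i<m}$ in $\FIN_k(n)$ defines a map
\[
h:\{0,\dots,k\}^m\to\{0,\dots,k\}^n,\qquad h(x)=\sum_{i<m}T^{k-x_i}h_i,
\]
which we call a \emph{subspace} of length $m$. The $i$-th summand has maximum $x_i$, and $\langle h_i\rangle_{i<m}$ is the image of $\FIN_k(m)$. The map $h$ commutes with $T$ and with disjointly supported sums, so a composition $h\circ g$ of subspaces is the subspace defined by the blocks $h(g_i)$. To \emph{pass to} $h$ is to replace a coloring $c$ by $c\circ h$, and $c$ has a property \emph{on} $h$ if $c\circ h$ has it. Our aim is to reach, by passing to subspaces repeatedly, a coloring that is constant on $\FIN_k(m)$.

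A subspace is \emph{flat} if it is given by nonempty sets $A_0<\dots<A_{m-1}$ and sends $x$ to the string that equals $x_i$ on $A_i$ and $0$ elsewhere. Its blocks are $k\cdot 1_{A_i}$. Flat subspaces are closed under composition, and they make sense over any finite alphabet $K$ containing $0$. We state the first three lemmas for a fixed such $K$. For Theorem \ref{main1} only $K=\{0,\dots,k\}$ is needed.

The \emph{word} of a string is what remains when its zeros are omitted. A coloring is \emph{spreading} if the color of a string depends only on its word.

\begin{lem}\label{spread}
For all $N,r\geq1$ there is $n$ such that every $r$-coloring of $K^n$ is spreading on some flat subspace of length $N$.
\end{lem}

\begin{proof}
To each set $\{p_0<\dots<p_{N-1}\}\subseteq n$ assign the coloring of $K^N$ obtained by passing to the flat subspace $(\{p_i\})_{i<N}$. There are at most $r^{|K|^N}$ such colorings. If $n$ is large, Ramsey's Theorem gives a set $H$ of size $2N$ whose $N$-element subsets are all assigned the same coloring $\gamma$. The first $N$ points of $H$ give the required subspace. Indeed, the support of a string supported on them can be completed to an $N$-element set by points from the second half of $H$. So if the string has word $w$, its color is $\gamma(w0\dots0)$.
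\end{proof}

To \emph{erase} an entry is to replace it by $0$, and an erasure is \emph{harmless} if it does not change the color. A nonzero entry is a \emph{repeat} of the nearest nonzero entry to its left if the two are equal. We shall make it harmless to erase repeats, beginning with repeats of $x_0$. For $x\in K^{N+1}$ and positive integers $a=(a_0,\dots,a_N)$, let $x^a$ be the word obtained by writing each nonzero $x_i$ exactly $a_i$ times, in order.

\begin{lem}\label{cube}
For all $N\geq0$ and $r\geq1$ there is $L$ with the following property. For every $r$-coloring $\chi$ of the words over $K\setminus\{0\}$ there are positive integers $a=(a_0,\dots,a_N)$, with sum at most $L$, such that erasing a repeat of $x_0$ is always harmless for the coloring $x\mapsto\chi(x^a)$ of $K^{N+1}$.
\end{lem}

\begin{proof}
For $N=0$ take $L=1$. Suppose that $L$ works for $N$, and put $P=L^{N+1}r^{|K|^{N+1}}$. For $0\leq t\leq P$, let $\chi_t(w)$ be the $\chi$-color of the word $w$ with $t$ extra copies of its first letter placed in front (the empty word keeps its color). The induction hypothesis gives a tuple $a$ for each $\chi_t$. By the pigeonhole principle, there are $t<t'$ that give the same tuple $a$ and the same coloring $x\mapsto\chi_t(x^a)$ of $K^{N+1}$. Put
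\[
b=(a_0+t,\ t'-t,\ a_1,\dots,a_N),
\]
which has sum at most $L+P$. For $\sigma\in K\setminus\{0\}$ and $y\in K^N$,
\[
\chi\big((\sigma0y)^b\big)=\chi_t\big((\sigma y)^a\big)=\chi_{t'}\big((\sigma y)^a\big)=\chi\big((\sigma\sigma y)^b\big).
\]
So it is harmless to erase a repeat that immediately follows $x_0$. Any other repeat of $x_0$ occurs in a string $\sigma0y$, and erasing it is harmless by the first equality and the choice of $a$.
\end{proof}

\begin{lem}\label{repeats}
For all $M,r\geq1$ there is $n$ such that every $r$-coloring of $K^n$ has a flat subspace of length $M$ on which erasing a repeat is always harmless.
\end{lem}

\begin{proof}
We use induction on $M$, for all $r$ at once. For $M=1$ take $n=1$. Let $N$ work for $M$ and $r^{|K|}$ colors. Take $L$ from Lemma \ref{cube} for $N,r$, and $n$ from Lemma \ref{spread} for $L,r$.

Given an $r$-coloring of $K^n$, pass to a flat subspace of length $L$ on which it is spreading. It is now a coloring of the words of length at most $L$, which we extend arbitrarily to all words. Take $a$ from Lemma \ref{cube} and pass to the flat subspace given by consecutive intervals of sizes $a_0,\dots,a_N$. We obtain a coloring $c$ of $K^{N+1}$ for which erasing a repeat of $x_0$ is harmless.

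Color $y\in K^N$ by $(c(\sigma y))_{\sigma\in K}$, and let $\varphi:K^M\to K^N$ be the flat subspace given by the induction hypothesis. We claim that the flat subspace $\sigma z\mapsto\sigma\varphi(z)$, of length $M+1$, is as required. Let $z_i$ be a repeat in $\sigma z$. If it repeats an entry of $z$, erasing it is harmless by the choice of $\varphi$. Otherwise it repeats the initial $\sigma$. Erase its copies in $\sigma\varphi(z)$ from left to right. Each is a repeat of the initial $\sigma$ when its turn comes, so the color does not change.
\end{proof}

Now let $K=\{0,\dots,k\}$. A nonzero entry $x_p$ is \emph{dominated} if $x_q\geq x_p$ for some $q<p$, that is, if it is not a record. A coloring is \emph{$j$-stable} if erasing a dominated entry of value at most $j$ is always harmless.

This property is preserved on passing to any subspace $h$. Indeed, if $q<p$ and $x_q\geq x_p$, then the nonzero entries of the $p$-th summand of $h(x)$ are at most $x_p$, and they are dominated by a maximal entry of the $q$-th summand. When $x_p\leq j$ they can therefore be erased one at a time.

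\begin{lem}\label{stable}
For all $0\leq j\leq k$ and $M,r\geq1$ there is $n$ such that every $r$-coloring of $\{0,\dots,k\}^n$ is $j$-stable on some subspace of length $M$.
\end{lem}

\begin{proof}
We use induction on $j$. Every coloring is $0$-stable, so let $j\geq1$. By the induction hypothesis followed by Lemma \ref{repeats}, we may pass to a coloring $c$ of $\{0,\dots,k\}^{kM}$ that is $(j-1)$-stable and for which erasing a repeat is harmless. Divide the coordinates into $M$ consecutive groups of $k$, and let $h_i$ be the descending staircase $(k,k-1,\dots,1)$ on the $i$-th group. Then
\[
h(x)=S_{x_0}S_{x_1}\dots S_{x_{M-1}},\qquad S_l=(l,l-1,\dots,1,0,\dots,0).
\]
The coloring $c\circ h$ is still $(j-1)$-stable. It remains to show that $c(h(x))=c(h(x'))$ when $x'$ comes from $x$ by erasing a dominated entry $x_p=j$.

Let $q<p$ be the last index with $x_q\geq j$, and mark the entry $j$ in the $q$-th group. In both $h(x)$ and $h(x')$, erase all entries smaller than $j$ from the mark to the end of the $p$-th group. They are dominated by the marked entry, so this is harmless. The two resulting strings differ only in the entry $j$ that begins the $p$-th group of $h(x)$. This entry is now a repeat of the marked one, so erasing it is harmless too.
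\end{proof}

For example, with $k=3$, $j=2$, $x=312$ and $x'=310$, the harmless erasures are
\[
321\,100\,210\ \to\ 320\,000\,200\ \to\ 320\,000\,000\ \leftarrow\ 321\,100\,000.
\]

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{stable} followed by Lemma \ref{spread}, we may pass to a coloring of $\{0,\dots,k\}^{km}$ that is both $k$-stable and spreading. Erasing the dominated entries from right to left, we see that the color of a string depends only on the word formed by its records.

Let $h_i$ be the ascending staircase $(1,2,\dots,k)$ on the $i$-th group of $k$ coordinates. Then $h(x)$ is the concatenation of the strings $(0,\dots,0,1,2,\dots,x_i)$, so each entry $v>1$ is immediately preceded by $v-1$. For every $x\in\FIN_k(m)$, the records of $h(x)$ therefore read $1,2,\dots,k$. Hence $\langle h_i\rangle_{i<m}$ is monochromatic.
\end{proof}

We turn to the multidimensional form proved in \cite{Ojeda,Tyros}. Let $\FIN_k(n)^{[d]}$ be the set of block sequences of length $d$ in $\FIN_k(n)$, and let $\langle h_i\rangle_{i<m}^{[d]}$ consist of those whose terms lie in $\langle h_i\rangle_{i<m}$. We may assume $d\leq m$, since otherwise the latter set is empty.

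\begin{thm}\label{main}
For all positive integers $k,m,r$ and $d\leq m$ there is $n$ such that every $r$-coloring of $\FIN_k(n)^{[d]}$ is constant on $\langle h_i\rangle_{i<m}^{[d]}$ for some block sequence $(h_i)_{i<m}$ in $\FIN_k(n)$.
\end{thm}

\begin{proof}
Let $K$ consist of $0$ and the pairs $(t,l)$ with \emph{label} $t<d$ and \emph{value} $1\leq l\leq k$. Call a string \emph{ordered} if its labels are nondecreasing; erasing an entry preserves this. Code $(y_t)_{t<d}\in\FIN_k(n)^{[d]}$ by the ordered string obtained from $\sum_ty_t$ by giving the label $t$ to the nonzero entries of $y_t$. Extend the resulting coloring of the codes arbitrarily to $K^n$.

A subspace $h$ acts on $K^m$ as before, the nonzero entries of the $i$-th summand receiving the label of $x_i$. These maps compose, include the flat subspaces, and preserve ordered strings. The codes of the members of $\langle h_i\rangle_{i<m}^{[d]}$ are the images of the codes of the members of $\FIN_k(m)^{[d]}$.

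Now call an entry dominated if some earlier entry has the same label and at least the same value, and call the other nonzero entries records. In the definition of $j$-stability consider only ordered strings. Stability is still preserved on passing to subspaces, because summands inherit labels.

Lemmas \ref{spread}--\ref{repeats} apply to $K$ as stated. In the proof of Lemma \ref{stable}, let $q<p$ be the last index such that $x_q$ has the label of $x_p$ and value at least $j$. Since $x$ is ordered, all nonzero entries from $x_q$ to $x_p$ have this same label, so the same erasures prove the lemma for $K^n$.

As in the proof of Theorem \ref{main1}, we thus reach a coloring of $K^{km}$ for which the color of an ordered string depends only on the word of its records. If $(h_i)_{i<m}$ are the ascending staircases, then for the code of every member of $\langle h_i\rangle_{i<m}^{[d]}$ this word is
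\[
(0,1)\dots(0,k)\,(1,1)\dots(1,k)\ \dots\ (d-1,1)\dots(d-1,k).\qedhere
\]
\end{proof}

\section{Bounds for the finite $\FIN_k$ Theorem}\label{bounds}

Let $g_{k,d}(m,r)$ be the least $n$ in Theorem \ref{main}; the case $d=1$ is Theorem \ref{main1}. The Ackermann hierarchy is defined by $f_1(u)=2u$ and $f_{i+1}(u)=f_i^{(u)}(1)$, where the exponent denotes iteration. Thus $f_2(u)=2^u$ and $f_3$ is the tower function. Since $u\leq f_{i+1}(u)$, we have
\[
f_i^{(s)}(u)\leq f_{i+1}(s+u).
\]
We also use the elementary inequalities
\[
2u^{u+u^u}\leq f_2^{(3)}(u),\qquad 5u^2\leq f_3(u)\leq f_4(u)\qquad(u\geq4).
\]
For Ramsey's Theorem a weak form of the Erd\H os--Rado bound \cite{ER} is enough: if the $e$-element subsets of a set of size $f_2^{(3e)}(\rho l)$ are colored with $\rho$ colors, then there is a homogeneous set of size $l$.

We go through the lemmas in order. In each case $u\geq4$ is an upper bound for $r$, for $|K|$, and for the parameter $N$ or $M$ of the lemma.

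In Lemma \ref{spread} we have $e=N$ and $\rho l=2Nr^{|K|^N}\leq f_2^{(3)}(u)$, so we can take
\[
n\leq f_2^{(3u+3)}(u)\leq f_3(4u+3)\leq f_3^{(2)}(u).
\]

In Lemma \ref{cube}, if $L\leq v$ with $v\geq u$, then the next value $L+P$ is at most $2v^{v+v^v}\leq f_2^{(3)}(v)$. After $N$ steps,
\[
L\leq f_2^{(3u)}(u)\leq f_3(4u)\leq f_3^{(2)}(u).
\]

In the induction for Lemma \ref{repeats} the number of colors never exceeds $r^{|K|^M}\leq f_2^{(3)}(u)\leq f_3^{(2)}(u)$. Each of the $M-1$ steps uses the two preceding lemmas once, and so costs four applications of $f_3$. Therefore
\[
n\leq f_3^{(4M-2)}(u)\leq f_4(5u).
\]

Each step of Lemma \ref{stable} applies Lemma \ref{repeats} with length $kM\leq u^2$. It thus replaces $u$ by at most $f_4(5u^2)\leq f_4^{(2)}(u)$, and for $j=k$ we get $n\leq f_4^{(2k)}(u)$.

Finally, in Theorem \ref{main} we have $|K|=dk+1\leq km+1$. We may therefore take $u=km+r+2$ in the last application of Lemma \ref{spread}, which requires length at most $f_3^{(2)}(u)\leq f_4(u+2)$. Lemma \ref{stable} supplies a subspace of this length, and we conclude that for all $d\leq m$
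\[
g_{k,d}(m,r)\leq f_4^{(2k+1)}(km+r+4)\leq f_5(km+2k+r+5).
\]
The table compares this with the bounds of \cite{Ojeda}, for two colors and $k\geq2$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
\textit{Dimension} & \textit{Bound in \cite{Ojeda}} & \textit{Bound above}\\
\hline
$1$ & $f_{2k+2}(f_4(6m-2))$ & $f_4^{(2k+1)}(km+6)$\\
\hline
$d\geq2$ & $f_{2k+3}^{(d)}(f_4(6m-2)+2(d-1))$ & $f_4^{(2k+1)}(km+6)$\\
\hline
\end{tabular}
\end{center}

\section{Conclusions}

Only words of length at most $L$ matter in Lemma \ref{cube}. The whole proof is therefore an induction on finite objects and can be carried out in Peano Arithmetic. It does not give the infinite $\FIN_k$ Theorem, since the first block chosen in Lemma \ref{repeats} depends on how many blocks are to follow it.

The bound comes from two nested iterations of a tower-type estimate, one over the length in Lemma \ref{repeats} and one over $j$ in Lemma \ref{stable}. For $k=d=1$ it is not the best available: Taylor's estimate \cite{Taylor2} together with Ramsey's Theorem gives a bound in $\mathcal E^4$ (see \cite{Tyros}). We do not know whether a bound in that class holds for all $k$.

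\end{document}
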